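\documentclass[oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title[Minimal growth rates: a short proof]
{A short proof for the minimal exponential growth rates of metabelian Baumslag-Solitar groups and lamplighter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bucher and Talambutsa which determines the minimal exponential growth rates of $BS(1,p)$ and $(\Z/p\Z)\wr\Z$ for every prime $p$. Their case analysis on the Bass-Serre tree is replaced by one recursion for two affine maps, and no growth series are used. The argument also determines the minimal growth rate of $BS(1,p)$ for odd composite $p$.
\end{abstract}

\maketitle

\section{Introduction}

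Let $S$ be a finite generating set of a group $G$. Write $\ell_S(g)$ for the length of a shortest word in $S\cup S^{-1}$ representing $g$. The \emph{exponential growth rate} of $(G,S)$ and the \emph{minimal growth rate} of $G$ are
\[
\omega(G,S)=\lim_{L\to\infty}\#\{g\in G\mid \ell_S(g)\le L\}^{1/L},
\qquad
\Omega(G)=\inf_S\,\omega(G,S).
\]
The infimum need not be attained \cite{Sambusetti,Wilson}, and it has been evaluated for few groups, such as free groups, some free products and $\mathrm{PGL}(2,\Z)$ (see \cite{dlH,Mann,BT-IJM}).

This note concerns the Baumslag-Solitar groups $BS(1,p)=\langle a,t\mid tat^{-1}=a^p\rangle$ and the lamplighter groups $\LL_p=(\Z/p\Z)\wr\Z$, in which $a$ generates $\Z/p\Z$ and $t$ generates $\Z$. Their growth series for $\{a,t\}$ are due to Collins, Edjvet and Gill \cite{CEG} and to Parry \cite{Parry} respectively. Taback and Walker \cite{TW} later obtained $\omega(BS(1,p),\{a,t\})$ from a regular language of geodesics. Arbitrary generating sets were treated by Bucher and Talambutsa \cite{BT}. To state their result, let $\omega_k$, for $k\geq1$, be the positive root of
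\[
X^{k+1}-X^k-2X^{k-1}-\dots-2X-2,
\]
and let $\beta$ be the positive root of $X^3-X^2-2$.

\begin{thm}[Bucher--Talambutsa]\label{main}
For an odd prime $p=2k+1$,
\[
\Omega(\LL_p)=\Omega(BS(1,p))=\omega_k,
\]
while
\[
\Omega(\LL_2)=\frac{1+\sqrt5}{2}<\Omega(BS(1,2))=\beta.
\]
In each case the infimum is attained at $\{a,t\}$.
\end{thm}

The lower bounds in \cite{BT} come from free monoids built out of two generators $x,y$. Most of the work is needed when both act hyperbolically on the Bass-Serre tree. That situation is divided into four subcases by the ratio of the translation lengths, each with its own monoid, and the last subcase is divided again. The upper bounds are read off from the series in \cite{CEG,Parry}.

We treat all ratios at once. A recursion repeatedly trades a word of length $\ell$ for three words of lengths $\ell+1,\ell+1,\ell+2$, which makes the counting immediate. Freeness is checked on a single digit of an expansion in base $p$. The upper bounds follow by carrying digits. Apart from the usual description of the two groups by affine maps, nothing is quoted. For $BS(1,p)$ we never use that $p$ is prime, so the proof gives
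\[
\Omega(BS(1,2k+1))=\omega_k\quad\text{for every }k\ge1.
\]
The recursion applies without change to the general lower bound of \cite{BT}. We include it at the end, although Theorem \ref{main} no longer depends on it.

\begin{thm}[Bucher--Talambutsa]\label{hnn}
Let $\theta$ be an isomorphism from a group $H$ onto a normal subgroup $N$ of prime index $p$ in $H$, and suppose that the HNN extension $G=H*_\theta$ is finitely generated. Then $\Omega(G)\ge(1+\sqrt5)/2$ if $p=2$, and $\Omega(G)\ge\omega_k$ if $p=2k+1$.
\end{thm}

The new ingredient is the recursion. The use of free monoids, the division into an elliptic and a hyperbolic case, and the monoids of the elliptic case are taken from \cite{BT}. For equal translation lengths the recursion also returns words used there. Ping-pong with an affine map and a generator that moves its fixed point appears in Breuillard \cite{Breuillard}. The carrying of digits is standard (compare \cite{TW}), and for $BS(1,2)$ it produces the non-adjacent form of Reitwiesner \cite{Reitwiesner}. The case $p=2$ of Theorem \ref{hnn} goes back to Mann \cite{Mann}.

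\section{Baumslag-Solitar and lamplighter groups viewed as affine groups}\label{affine}

Until the proof of Theorem \ref{hnn}, $G$ is either $BS(1,p)$, with $p=2$ or $p\geq3$ odd, or $\LL_p$, with $p$ prime. In the first case put $R=\Z$ and $\pi=p$. In the second let $R=\mathbb{F}_p[\pi]$ be the polynomial ring. In both cases $R/\pi R=\Z/p\Z$, and $G$ is the group of transformations of the fraction field $K$ of $R$ generated by
\[
a(u)=u+1,\qquad t(u)=\pi u.
\]
Every element of $G$ is thus an affine map whose slope is a power of $\pi$.

\begin{lem}\label{normal}
Let $S$ generate $G$. There are $x,y\in S\cup S^{-1}$ and integers $m\ge1$, $n\ge0$ such that, in a suitable affine coordinate on $K$,
\[
x(u)=\pi^mu,\qquad y(u)=\pi^nu+1.
\]
\end{lem}

\begin{proof}
Since $t$ is not a translation, some $x\in S\cup S^{-1}$ has slope $\pi^m$ with $m\ge1$. It has a fixed point $c\in K$. Since $a$ moves $c$, so does some $y\in S\cup S^{-1}$ of slope $\pi^n$ with $n\ge0$. Take the coordinate in which $c$ is $0$ and $y(c)$ is $1$.
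\end{proof}

In this coordinate, define for $i\in\Z$ and $e\in\Z/p\Z$
\[
B(i,e)=\pi^i(e+\pi R),\qquad O=B(-1,0)=R.
\]
In base $\pi$, the elements of $B(i,e)$ have the digit $e$ in position $i$ and zeros in all lower positions. Clearly
\begin{equation}\label{nest}
B(i-1,0)=\bigsqcup_{e\in\Z/p\Z}B(i,e).
\end{equation}
Since $1\in\pi^{i+1}R$ for $i<0$, we also have
\begin{equation}\label{move}
xB(i-m,e)=B(i,e),\qquad
yB(i-n,e)=\begin{cases}B(i,e)&\text{if }i<0,\\ B(0,e+1)&\text{if }i=0.\end{cases}
\end{equation}

The next lemma combines the classical ping-pong argument for monoids \cite[VII.2]{dlH} with the Kraft--McMillan count. We write $|w|$ for the number of letters of a word $w$.

\begin{lem}[Ping-Pong Lemma]\label{pingpong}
Let a group $\Gamma$ with finite generating set $S$ act on a set, and let $O$ be a nonempty subset. Let $W$ be a finite list of at least two words in $S\cup S^{-1}$ such that the sets $wO$, $w\in W$, are pairwise disjoint subsets of $O$. If $\lambda>1$ and $\sum_{w\in W}\lambda^{-|w|}\ge1$, then $\omega(\Gamma,S)\ge\lambda$.
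\end{lem}

\begin{proof}
A product of members of $W$ with first factor $w$ maps $O$ into $wO\subsetneq O$. It is therefore nontrivial and determines its first factor, so $W$ freely generates a free monoid. Hence
\[
\sum_{g\in\Gamma}\lambda^{-\ell_S(g)}\ \ge\ \sum_{d\ge0}\Bigl(\sum_{w\in W}\lambda^{-|w|}\Bigr)^d=\infty .
\]
The series on the left would converge if $\lambda>\omega(\Gamma,S)$.
\end{proof}

\section{Growth rate estimates for the canonical generators}

Let $\lambda$ be the value claimed for $\Omega(G)$, and define a set of words $M$ as follows:
\[
\begin{array}{l|c|l}
G&\lambda&M\\ \hline
\LL_p \text{ or } BS(1,p),\ p=2k+1&\omega_k&\{a^et\mid -k\le e\le k\}\\
\LL_2&(1+\sqrt5)/2&\{t,\ at\}\\
BS(1,2)&\beta&\{t,\ at^2,\ a^{-1}t^2\}
\end{array}
\]
In each row the equation defining $\lambda$ reads
\begin{equation}\label{kraft}
\sum_{w\in M}\lambda^{-|w|}=1.
\end{equation}
The polynomial $X^3-X^2-2$ is negative at the golden ratio and positive at $2$, so
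\begin{equation}\label{small}
(1+\sqrt5)/2<\beta<2=\omega_1.
\end{equation}

\begin{lem}\label{upper}
We have $\omega(G,\{a,t\})\le\lambda$.
\end{lem}

\begin{proof}
A word of length at most $L$ equals a product of conjugates $t^ja^{\pm1}t^{-j}$, one for each letter $a^{\pm1}$, followed by a power of $t$. These conjugates commute. Sorting them by $j$ brings the word to the form
\[
t^{i}\,\bigl(a^{c_0}ta^{c_1}\cdots ta^{c_s}\bigr)\,t^{i'},
\]
where $[i,i+s]$ is the range of the exponent sums of $t$ in the prefixes of the original word. As $s$ is at most the number of letters $t^{\pm1}$, the bracket has length at most $L$, and $|i|,|i'|\le L$.

If $s\ge2$, the beginning of the bracket can be rewritten as a member of $M$ followed by a power of $a$, with no increase in length:
\begin{itemize}
\item In $\LL_p$, reduce $c_0$ modulo $p$.
\item In $BS(1,2k+1)$, write $c_0=e+pq$ with $|e|\le k$. Then $a^{c_0}t=a^et\,a^q$, and if $q\ne0$ we have $|c_0|\ge p|q|-k\ge|q|+|e|$.
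\item In $BS(1,2)$, use $a^{c_0}t=t\,a^{c_0/2}$ if $c_0$ is even. If $c_0$ is odd, write $c_0+2c_1=e+4q$ with $e=\pm1$. Then $a^{c_0}ta^{c_1}t=a^et^2a^q$, and $|q|<|c_0|+|c_1|$ because $4|q|\le|c_0|+2|c_1|+1$.
\end{itemize}
Repeating this on the rest of the bracket turns it into a word $ww'$ of length at most $L$, where $w$ is a product of at most $L$ members of $M$ and $w'$ has the form $a^c$ or $a^cta^{c'}$.

The number of choices for $i,i',w'$ is bounded by a polynomial in $L$. By \eqref{kraft}, the sum of $\lambda^{-|w|}$ over all products of exactly $d$ members of $M$ is $1$, so at most $\lambda^L$ of them have length at most $L$. This leaves at most $(L+1)\lambda^L$ choices for $w$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{hnn}}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{upper} and \eqref{small}, it remains to show that $\omega(G,S)\ge\lambda$ for every finite generating set $S$. Take $x,y,m,n$ from Lemma \ref{normal}.

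\smallskip
\noindent\textsc{Case 1 (elliptic): $n=0$.}
Substitute $x$ for $t$ and $y$ for $a$ in the words of $M$. The resulting words map $O$ to disjoint subsets of $O$. Indeed, $y^exO\subset B(0,e)$, and in $BS(1,2)$ the three images are $2^m\Z$ and $\pm1+4^m\Z$. Lemma \ref{pingpong} and \eqref{kraft} give the bound.

\smallskip
\noindent\textsc{Case 2 (hyperbolic): $n\ge1$.}
Here $xO\subset B(0,0)$ and $yO\subset B(0,1)$, so $\omega(G,S)\ge2$ by Lemma \ref{pingpong}. By \eqref{small} we may assume that $p=2k+1$ with $k\ge2$.

We build a list $W$ with the help of two words $g,h$ of equal length and two integers $r,e$. At the start $W$, $g$ and $h$ are empty and $r=e=0$. Apply the following rule until $(r,e)=(0,k)$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|llll}
&\text{add to }W&\text{new }g&\text{new }h&\text{new }r&\text{new }e\\ \hline
r>0&xg,\ xyh&y^{-1}g&yh&r-n&e\\
r<0&yh,\ yxg&xg&x^{-1}h&r+m&e\\
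r=0&xg,\ yh&y^{-1}xg&x^{-1}yh&m-n&e+1
\end{array}
\]
For example, if $m=2n$, the list begins $x,\ y,\ xy^{-1}x,\ xyx^{-1}y,\ xy^{-2}x,\ y^2x^{-1}y$.

The rule for $r$ permutes the integers of the open interval $(-n,m)$: it sends $(0,m)$ to $(-n,m-n)$, the point $0$ to $m-n$, and $(-n,0)$ to $(m-n,m)$. So $r$ stays in this interval and returns to $0$ before repeating any other value. Consequently the process stops, and no pair $(r,e)$ occurs twice. We check the two hypotheses of Lemma \ref{pingpong}.

\smallskip
\emph{Lengths.} Put $z=1/\omega_k<1$. Multiplying \eqref{kraft} by $1-z$ gives $2z+z^2=1+2z^{k+2}$. In the sum
\[
z^{|g|}+\sum_{w\in W}z^{|w|},
\]
every step replaces $z^{|g|}$ by three terms with total $(2z+z^2)z^{|g|}$. The sum therefore equals $1+2z^{k+2}$ after the first step and increases afterwards. The last row of the table is used $k$ times, so at the end $|g|\ge2k\ge k+2$. Hence $\sum_{w\in W}z^{|w|}>1$.

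\smallskip
\emph{Disjointness.} At every stage
\begin{equation}\label{inv}
gO\subset B(r-m,-e),\qquad hO\subset B(-r-n,e).
\end{equation}
This holds at the start by \eqref{nest}. It is preserved because, by \eqref{move}, it implies
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{lll}
y^{-1}gO\subset B(r-n-m,-e),& yhO\subset B(-r,e)&\text{if }r>0,\\
xgO\subset B(r,-e),& x^{-1}hO\subset B(-r-m-n,e)&\text{if }r<0,\\
y^{-1}xgO\subset B(-n,-e-1),& x^{-1}yhO\subset B(-m,e+1)&\text{if }r=0.
\end{array}
\]
By \eqref{nest}, for $d\geq1$ the set $B(-d,0)$ is the disjoint union of $O$ and the sets $B(j,c)$ with $-d<j<0$ and $c\ne0$. Call the latter its \emph{pieces}. The first step adds $x$ and $y$ to $W$, and we sort the other words by the row that adds them.
\begin{itemize}
\item A step with $r>0$ has $1\le e\le k$ and adds $x\cdot g$ and $x\cdot yh$. The sets $gO$ and $yhO$ lie in the pieces $B(r-m,-e)$ and $B(-r,e)$ of $B(-m,0)$. No piece is used twice, since $(r,e)$ does not repeat and $\pm1,\dots,\pm k$ are distinct modulo $p$. So the words added by these steps, together with $x$, map $O$ to disjoint subsets of $xB(-m,0)=B(0,0)$.
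\item A step with $r<0$ adds $y\cdot h$ and $y\cdot xg$. The sets $hO$ and $xgO$ lie in the pieces $B(-r-n,e)$ and $B(r,-e)$ of $B(-n,0)$. For the same reason, the words added by these steps, together with $y$, map $O$ to disjoint subsets of $yB(-n,0)=B(0,1)$.
\item The remaining steps have $r=0$ and $e=1,\dots,k-1$. The two words added by such a step map $O$ into $B(0,-e)$ and $B(0,e+1)$.
\end{itemize}
The sets $B(0,c)$ with $-k<c\le k$ are disjoint subsets of $O$, and hence so are the sets $wO$, $w\in W$. Lemma \ref{pingpong} yields $\omega(G,S)\ge\omega_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hnn}]
Except for the bound $\beta$, the lower bounds above used only a family of nonempty sets $B(i,e)$ satisfying \eqref{nest} and \eqref{move} for some $x,y\in S\cup S^{-1}$, $m\ge1$ and $n\ge0$. We construct one for an arbitrary finite generating set $S$ of $G=\langle H,t\mid tht^{-1}=\theta(h),\ h\in H\rangle$.

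The Bass-Serre tree has vertex set $G/H$ and edge set $G/N$, and we say that $gN$ descends from $gH$ to $gtH$. One edge descends to each vertex, so any two ascending rays merge. The right action of $H/N$ on $G/N$ commutes with $G$ and is simply transitive on the $p$ edges descending from a vertex. An element $g$ lowers all vertices by $\varphi(g)$ levels, where $\varphi\colon G\to\Z$ kills $H$ and sends $t$ to $1$.

Choose $x\in S\cup S^{-1}$ with $m=\varphi(x)\ge1$. Its axis has no highest vertex, so it is a descending line, with consecutive edges $E_i$ satisfying $xE_{i-m}=E_i$. Since $G$ is transitive on edges, some $y\in S\cup S^{-1}$ with $n=\varphi(y)\ge0$ does not preserve this line. The equality $yE_{i-n}=E_i$ then holds for all sufficiently negative $i$, but not for all $i$. Shift the indices so that it first fails at $i=0$. The edges $yE_{-n}$ and $E_0$ are distinct and descend from the same vertex. As $p$ is prime, we can identify $H/N$ with $\Z/p\Z$ so that $yE_{-n}=E_0+1$, writing the right action additively.

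Let $B(i,e)$ be the set of bi-infinite descending lines through the edge $E_i+e$. Then \eqref{nest} holds because a line through $E_{i-1}$ continues along exactly one edge $E_i+e$, and \eqref{move} holds because the two actions commute.
\end{proof}

\end{document}
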